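\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Integration by factorization]{Integration of quasi-Banach-space-valued functions by factorization through Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ansorena and Bello constructed an integral for functions with values in a quasi-Banach space galbed by a concave Orlicz function. We give a short proof of their theorem. Every function to be integrated is a bounded linear image of a Bochner integrable function, and the integral is well defined because the Bochner integral respects closed subspaces. The argument applies to all $1$-concave symmetric function quasi-norms that galb the space. It also shows that the value of the integral is independent of the quasi-norm chosen, and it yields the fundamental theorem of calculus with no further assumptions.
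\end{abstract}

\maketitle

\section{Introduction}
\noindent
In a space that is not locally convex, an average of small vectors can be large. The usual constructions of vector-valued integrals therefore break down. For instance, Mazur and Orlicz \cite{MO} showed that in any non-locally convex $F$-space some continuous curve fails to be Riemann integrable.

Vogt \cite{Vogt} obtained an integral for a $p$-Banach space $\XX$ by restricting the class of functions. One considers expansions $f=\sum_j a_jx_jf_j$, where $(x_j)$ is bounded in $\XX$, $(f_j)$ is bounded in $L_1(\mu)$ and $(a_j)\in\ell_p$, and integrates term by term. The difficulty is to show that the result does not depend on the expansion. Since the dual of $\XX$ may be trivial, this cannot be checked with functionals on $\XX$. For the interplay between Vogt's integral and differentiation, see \cite{AA,AAW}.

The coefficients that $\XX$ tolerates are described by its galb, a notion due to Turpin \cite{Turpin}. The galb need not be an $\ell_p$-space. For example, $L_{1,\infty}$ is not locally convex, but its galb contains $\ell\log\ell$ \cite{SW}. This led Ansorena and Bello \cite{AB} to replace $\ell_p$ with a function quasi-norm $\lambda$ over $\NN$ that galbs $\XX$. They built a tensor product $\XX\otimes_\lambda L_1(\mu)$ with canonical maps
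\begin{equation}\label{eq:IJ}
\begin{aligned}
J&\colon \XX\otimes_\lambda L_1(\mu)\to L_1(\mu,\XX), & x\otimes f&\mapsto xf,\\
I&\colon \XX\otimes_\lambda L_1(\mu)\to \XX, & x\otimes f&\mapsto x\int_\Omega f\,d\mu,
\end{aligned}
\end{equation}
and called $(\lambda,\XX)$ amenable if $J\tau=0$ always implies $I\tau=0$. Their main theorem \cite[Theorem 6.7]{AB} asserts that this holds when $\lambda$ comes from a concave Orlicz function. Their proof, the only one we know of, first reduces the problem to finite measures and simple functions. It then applies Egorov's theorem, extracts a pointwise convergent subsequence, samples the functions on a suitable partition, and estimates the error with the Orlicz modular.

We replace all these steps with one observation. Suppose that $\sum_j a_jx_jf_j=0$, where $a_j>0$ and $\sum_j\varphi(a_j)<\infty$. Let $E$ be the $\ell_1$-space with weights $\varphi(a_j)$. The concavity of $\varphi$ makes $T(b)=\sum_j a_jb_jx_j$ a bounded operator from $E$ into $\XX$. The function $F=(f_j)$ is Bochner integrable in the \emph{Banach} space $E$ and takes its values in $\ker T$. Hence its integral lies in $\ker T$, that is, $\sum_j a_jx_j\int f_j\,d\mu=0$.

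In the complete proof we take the weights from a supporting hyperplane. With this choice the argument covers every $1$-concave $\lambda$, which is the full generality in which amenability is defined in \cite{AB} (see Theorem~\ref{thm:main}). It also proves that $J$ is bounded, a fact derived in \cite{AB} from Minkowski-type inequalities for lattices. No result of \cite{AB} is assumed.

The ingredients have precedents. Integrating by means of an auxiliary normed space is classical in the locally convex setting (cf.\ the totally summable functions of Thomas \cite{Thomas}). Factoring through Banach spaces is also a familiar device for analytic functions with values in quasi-Banach spaces (cf.\ \cite{Turpin,Kalton}). Lemma~\ref{lem:weight} is an elementary instance of the factorization of concave operators through Lebesgue spaces, which goes back to Maurey and Krivine (see \cite{Maurey} and \cite[\S1.d]{LT2}). Finally, the scalar function $\sum_j\varphi(a_j)|f_j|=\Vert F\Vert_E$ already appears in \cite{AB}, where Egorov's theorem is applied to its tails.

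Section~\ref{sec:term} collects the definitions, and Section~\ref{sec:main} contains the whole proof of the main theorem. The last two sections deal with the other theorems on integration in \cite{AB}: Section~\ref{sec:inj} with the injectivity of $J$, and Section~\ref{sec:ftc} with differentiation. Numbered references to \cite{AB} follow its arXiv version.

\section{Terminology}\label{sec:term}
\noindent
Throughout, $(\Omega,\Sigma,\mu)$ is a $\sigma$-finite measure space and $\XX$ is a nonzero quasi-Banach space over $\FF=\RR$ or $\mathbb{C}$. Our statements are invariant under renorming. So, by the Aoki--Rolewicz theorem (see \cite{KPR}), we assume that there is $0<p\le1$ with $\Vert x+y\Vert^p\le\Vert x\Vert^p+\Vert y\Vert^p$ for all $x,y\in\XX$. We write $L_1(\mu,\XX)$ for the quasi-Banach space of strongly measurable functions $f$ with $\int_\Omega\Vert f\Vert\,d\mu<\infty$. Integrals of Banach-space-valued functions are Bochner integrals.

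A \emph{function quasi-norm} $\rho$ assigns a value in $[0,\infty]$ to each non-negative measurable function, modulo a.e.\ equality. It is positively homogeneous and monotone, and $\rho(f+g)\le\kappa(\rho(f)+\rho(g))$ for some constant $\kappa$. Moreover, if $\mu(A)<\infty$, then $\rho(\chi_A)<\infty$, and $\rho(\chi_{A_n})\to0$ implies $\mu(A_n)\to0$ for measurable $A_n\subseteq A$. We put $L_\rho=\{f\colon\rho(|f|)<\infty\}$.

The letter $\lambda$ always denotes a function quasi-norm over $\NN$, with the counting measure, that is \emph{symmetric}, i.e., invariant under permutations. Finite sequences are extended by zeros. Note that $\lambda(e_j)>0$ for each unit vector $e_j$. We say that $\lambda$ \emph{galbs} $\XX$ if there is a constant $K$ such that
\begin{equation}\label{eq:galb}
\Big\Vert\sum_{j=1}^n b_jx_j\Big\Vert\le K\lambda\big((|b_j|)_{j=1}^n\big),\qquad n\in\NN,\ b_j\in\FF,\ \Vert x_j\Vert\le1.
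\end{equation}
We say that $\lambda$ is \emph{$1$-concave} if there is a constant $M$ such that
\begin{equation}\label{eq:concave}
\sum_{k=1}^m\lambda(c_k)\le M\lambda\Big(\sum_{k=1}^m c_k\Big)
\end{equation}
for every finite family $(c_k)_{k=1}^m$ of non-negative sequences.

A \emph{concave Orlicz function} is a nonzero, continuous, concave and non-decreasing map $\varphi\colon[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$. Set $\varphi(\infty)=\infty$ and
\[
\lambda_\varphi(a)=\inf\Big\{t>0\colon\sum_j\varphi(a_j/t)\le1\Big\}.
\]
If $\sup_{t<\infty}\varphi(t)\le1$, then $\lambda_\varphi(e_1)=0$ and \eqref{eq:galb} fails, so we disregard this case. The gauge $\lambda_\varphi$ is then a function quasi-norm provided that
\begin{equation}\label{eq:Orlicz}
\lim_{t\to0^+}\sup_{0<u\le1}\frac{\varphi(tu)}{\varphi(u)}=0
\end{equation}
(see \cite{Turpin}). Condition \eqref{eq:Orlicz} plays no other role below.

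For a quasi-normed space $\YY$ and $u\in\XX\otimes\YY$, put
\[
\Vert u\Vert_\lambda=\inf\Big\{\lambda\big((\Vert x_j\Vert\,\Vert y_j\Vert)_{j=1}^n\big)\colon u=\sum_{j=1}^n x_j\otimes y_j\Big\}.
\]
The space $\XX\otimes_\lambda\YY$ is the Hausdorff completion of $\XX\otimes\YY$ for this semi-quasi-norm.

\begin{definition}[\cite{AB}]
Let $\lambda$ be $1$-concave and galb $\XX$, so that the maps $I$ and $J$ in \eqref{eq:IJ} are bounded (see Proposition~\ref{prop:factor}). The pair $(\lambda,\XX)$ is \emph{amenable} if $\ker J\subseteq\ker I$ for every $\sigma$-finite measure $\mu$. In this case the range of $J$ is denoted by $L_1^\lambda(\mu,\XX)$, and the integral of $f=J\tau$ is
\[
\int_\Omega^\lambda f\,d\mu=I\tau.
\]
\end{definition}

\section{Factorization through Banach spaces and existence of the integral}\label{sec:main}
\noindent
We need two lemmas. The first is a basic property of the Bochner integral.

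\begin{lemma}\label{lem:kernel}
Let $E$ be a Banach space, $T\colon E\to\XX$ a bounded linear map, and $F\in L_1(\mu,E)$. If $T\circ F=0$ a.e., then $T(\int_\Omega F\,d\mu)=0$.
\end{lemma}

\begin{proof}
The subspace $\ker T$ is closed, so $E/\ker T$ is a Banach space. The quotient map $\pi$ satisfies $\pi(\int_\Omega F\,d\mu)=\int_\Omega\pi\circ F\,d\mu=0$.
\end{proof}

The second says that a concave function lies below its tangent planes. We write $\langle v,b\rangle=\sum_jv_jb_j$.

\begin{lemma}\label{lem:weight}
Suppose that $\lambda$ satisfies \eqref{eq:concave}. For each $a\in(0,\infty)^n$ there is $v\in(0,\infty)^n$ such that
\[
\langle v,a\rangle\le M\lambda(a)\qquad\text{and}\qquad\lambda(b)\le\langle v,b\rangle\quad\text{for all }b\in[0,\infty)^n.
\]
\end{lemma}

\begin{proof}
For $b\in[0,\infty)^n$, let $q(b)$ be the supremum of $\sum_k\lambda(c_k)$ over all finite decompositions $b=\sum_kc_k$ in $[0,\infty)^n$. Then $\lambda\le q\le M\lambda$. The function $q$ is positively homogeneous and superadditive, hence concave. Since $a$ is an interior point of its domain, there is $v\in\RR^n$ with
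\[
q(b)\le q(a)+\langle v,b-a\rangle,\qquad b\in[0,\infty)^n.
\]
Taking $b=0$ gives $\langle v,a\rangle\le q(a)\le M\lambda(a)$. Replacing $b$ with $tb$, dividing by $t$ and letting $t\to\infty$ gives $\lambda(b)\le q(b)\le\langle v,b\rangle$. In particular, $v_j\ge\lambda(e_j)>0$.
\end{proof}

\begin{proposition}\label{prop:factor}
Let $\lambda$ be $1$-concave and galb $\XX$. Then \eqref{eq:IJ} defines bounded linear maps. For every $\tau\in\XX\otimes_\lambda L_1(\mu)$ there are a Banach space $E$, a bounded linear map $T\colon E\to\XX$ and $F\in L_1(\mu,E)$ such that
\begin{equation}\label{eq:factor}
J\tau=T\circ F\qquad\text{and}\qquad I\tau=T\Big(\int_\Omega F\,d\mu\Big).
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $\tau\in\XX\otimes L_1(\mu)$ and $\Vert\tau\Vert_\lambda<r$. If $\tau=0$, take $E=\{0\}$. Otherwise, write $\tau=\sum_{j=1}^nx_j\otimes f_j$ with $\Vert x_j\Vert=1$, $a_j:=\Vert f_j\Vert_1>0$ and $\lambda(a)<r$. Take $v$ as in Lemma~\ref{lem:weight}, and set
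\[
E=\FF^n,\qquad\Vert b\Vert_E=\sum_{j=1}^nv_j|b_j|,\qquad T(b)=\sum_{j=1}^nb_jx_j,\qquad F=(f_j)_{j=1}^n.
\]
Then \eqref{eq:factor} holds. By \eqref{eq:galb} and the choice of $v$,
\begin{equation}\label{eq:bounds}
\Vert T\Vert\le K\qquad\text{and}\qquad\int_\Omega\Vert F\Vert_E\,d\mu=\langle v,a\rangle\le Mr.
\end{equation}
Thus $J\tau$ and $I\tau$ have quasi-norm at most $KMr$. Hence $J$ and $I$ are bounded, and they extend to the completion.

Now let $\tau$ be arbitrary. Taking differences in a sequence that converges to $\tau$ fast enough, write $\tau=\sum_{k=1}^\infty\tau_k$ with
\[
\tau_k\in\XX\otimes L_1(\mu),\qquad\Vert\tau_k\Vert_\lambda<r_k,\qquad\sum_{k=1}^\infty2^{k/p}r_k<\infty.
\]
Let $(E_k,T_k,F_k)$ be the triple constructed above for $\tau_k$ and $r_k$. Let $E$ be the Banach space of sequences $z=(z_k)$ with $z_k\in E_k$ and
\[
\Vert z\Vert_E=\sum_{k=1}^\infty2^{k/p}\Vert z_k\Vert_{E_k}<\infty.
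\]
Since $\Vert T_kz_k\Vert^p\le2^{-k}K^p\Vert z\Vert_E^p$, the formula $T(z)=\sum_kT_kz_k$ defines a bounded linear map from $E$ into $\XX$. Regard $F_k$ as taking values in the $k$th summand of $E$. By \eqref{eq:bounds}, the series $F=\sum_kF_k$ converges absolutely in $L_1(\mu,E)$. The identities \eqref{eq:factor} hold for the partial sums of $\sum_k\tau_k$ and $\sum_kF_k$, so by continuity they hold for $\tau$ and $F$.
\end{proof}

\begin{theorem}\label{thm:main}
If a $1$-concave symmetric function quasi-norm $\lambda$ galbs a quasi-Banach space $\XX$, then $(\lambda,\XX)$ is amenable. In particular, $(\lambda_\varphi,\XX)$ is amenable whenever $\varphi$ is a concave Orlicz function satisfying \eqref{eq:Orlicz} and $\lambda_\varphi$ galbs $\XX$.
\end{theorem}

\begin{proof}
If $J\tau=0$, then $I\tau=0$ by \eqref{eq:factor} and Lemma~\ref{lem:kernel}.

For the second assertion we check that $\lambda_\varphi$ is $1$-concave, by the same computation as in \cite[Proposition 4.16]{AB}. If $0<s<\lambda_\varphi(a)$ and $0<t<\lambda_\varphi(b)$, then
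\[
\sum_j\varphi\Big(\frac{a_j+b_j}{s+t}\Big)\ge\frac{s}{s+t}\sum_j\varphi\Big(\frac{a_j}{s}\Big)+\frac{t}{s+t}\sum_j\varphi\Big(\frac{b_j}{t}\Big)>1,
\]
whence $\lambda_\varphi(a+b)\ge s+t$. So \eqref{eq:concave} holds with $M=1$.
\end{proof}

Any factorization of a function can be used to compute its integral. This answers the question raised in \cite{AB} just after Theorem 6.7.

\begin{corollary}\label{cor:formula}
Let $(\lambda,\XX)$ be amenable and $f\in L_1^\lambda(\mu,\XX)$. Suppose that $f=S\circ G$, where $D$ is a Banach space, $S\colon D\to\XX$ is bounded and linear, and $G\in L_1(\mu,D)$. Then
\[
\int_\Omega^\lambda f\,d\mu=S\Big(\int_\Omega G\,d\mu\Big).
\]
Consequently, the integrals given by two amenable pairs $(\lambda_1,\XX)$ and $(\lambda_2,\XX)$ agree wherever both are defined.
\end{corollary}

\begin{proof}
Write $f=J\tau$ and take $(E,T,F)$ as in \eqref{eq:factor}. The formula follows from Lemma~\ref{lem:kernel}, applied to $(F,G)\in L_1(\mu,E\oplus D)$ and the operator $(z,w)\mapsto Tz-Sw$. Its right-hand side does not involve $\lambda$, and a factorization of $f$ exists by Proposition~\ref{prop:factor}.
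\end{proof}

\section{Tensor products as spaces of vector-valued functions}\label{sec:inj}
\noindent
For completeness, we deduce that $J$ is one-to-one. The argument is a condensed form of the one by conditional expectations in \cite[Theorem 6.5]{AB}.

A function quasi-norm $\rho$ over $(\Omega,\Sigma,\mu)$ is \emph{minimal} if the space $\Sp(\mu)$ of integrable simple functions is dense in $L_\rho$. It is \emph{leveling} if the averaging operators
\[
\EE_\Pt f=\sum_{A\in\Pt}\frac{\chi_A}{\mu(A)}\int_Af\,d\mu
\]
are defined and uniformly bounded on $L_\rho$, where $\Pt$ runs over the finite families of disjoint sets of finite positive measure. The norm of $L_1(\mu)$ has both properties.

If $\rho$ is leveling and $\mu(A)<\infty$, the restriction map $R_A\colon L_\rho\to L_1(\mu|_A)$ is bounded. By the definition of $\Vert\cdot\Vert_\lambda$, so is $\Id\otimes R_A$. For $\lambda$ as in Theorem~\ref{thm:main}, each $\tau\in\XX\otimes_\lambda L_\rho$ thus determines a function $J_\rho\tau\colon\Omega\to\XX$, whose restriction to each such $A$ is $J((\Id\otimes R_A)\tau)$.

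\begin{theorem}\label{thm:inj}
Let $\lambda$ be $1$-concave and galb $\XX$, and let $\rho$ be leveling and minimal. Then $J_\rho$ is one-to-one. In particular, so is $J$.
\end{theorem}

\begin{proof}
Set $I_A=I\circ(\Id\otimes R_A)$. The identity
\[
(\Id\otimes\EE_\Pt)\tau=\sum_{A\in\Pt}I_A\tau\otimes\frac{\chi_A}{\mu(A)}
\]
holds for elementary tensors, hence for all $\tau$. If $J_\rho\tau=0$, its right-hand side vanishes by Theorem~\ref{thm:main}. Choose $u_n\in\XX\otimes\Sp(\mu)$ with $u_n\to\tau$, and $\Pt_n$ such that $\Id\otimes\EE_{\Pt_n}$ fixes $u_n$. By uniform boundedness, $u_n=(\Id\otimes\EE_{\Pt_n})(u_n-\tau)\to0$. Hence $\tau=0$.
\end{proof}

\begin{remark}
The statement of \cite[Theorem 6.5]{AB} assumes the weak Fatou property and omits minimality, although its proof uses the density of $\Sp(\mu)$. Without minimality the conclusion can fail, even for real Banach spaces and $\lambda=\Vert\cdot\Vert_{\ell_1}$.

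Indeed, by a theorem of Szankowski there is a separable reflexive Banach lattice $Z$ without the approximation property (AP) \cite[Theorem 1.g.2]{LT2}. Then $Z^*$ also fails the AP \cite[Theorem 1.e.7]{LT1}. Representing $Z$ as an order continuous function space \cite[Theorem 1.b.14]{LT2}, we find increasing finite-dimensional sublattices $Z_n$ with dense union. The space $U=(\bigoplus_nZ_n)_{\ell_1}$ has an unconditional basis, so it is isomorphic to a complemented subspace of a space $W$ with a $1$-symmetric basis \cite[Theorem 3.b.1]{LT1}. The map $z^*\mapsto(z^*|_{Z_n})_n$ from $Z^*$ into $U^*$ has a bounded left inverse, given by pointwise limits along a free ultrafilter. Therefore $\YY=W^*$ fails the AP.

By Grothendieck's criterion \cite[Theorem 1.e.4]{LT1}, there are $y_j\in\YY$ and $y_j^*\in\YY^*$ with $\sum_j\Vert y_j^*\Vert\,\Vert y_j\Vert<\infty$, $\sum_jy_j^*(y_j)\ne0$, and $\sum_jy_j^*(y)y_j=0$ for all $y\in\YY$. Now $\YY=L_\rho$ for a symmetric function norm $\rho$ over $\NN$ with the Fatou property, and averaging over permutations shows that $\rho$ is leveling. The tensor $\tau=\sum_jy_j^*\otimes y_j\in\YY^*\otimes_{\ell_1}\YY$ has nonzero trace, whereas $(J_\rho\tau)(n)=\sum_jy_j(n)y_j^*=0$ for every $n\in\NN$.
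\end{remark}

\section{The fundamental theorem of calculus}\label{sec:ftc}
\noindent
Let $(\lambda,\XX)$ be amenable. We call $f\colon\RR^d\to\XX$ \emph{locally $\lambda$-integrable} if its restriction to each bounded measurable set $A$ lies in $L_1^\lambda(\mu|_A,\XX)$, where $\mu$ is the Lebesgue measure.

We use the Lebesgue differentiation theorem for a Banach space $E$: if $F\in L_1(\RR^d,E)$, then
\begin{equation}\label{eq:Lebesgue}
\lim_{r\to0^+}r^{-d}\int_{|x-y|<r}\Vert F(x)-F(y)\Vert_E\,dx=0\qquad\text{a.e.\ }y\in\RR^d
\end{equation}
(see \cite[\S2.3]{HNVW}).

\begin{theorem}\label{thm:ftc}
Let $\lambda$ be $1$-concave and galb $\XX$, and let $f\colon\RR^d\to\XX$ be locally $\lambda$-integrable. Then, for a.e.\ $y\in\RR^d$,
\[
\frac1{|Q|}\int_Q^\lambda f(x)\,dx\longrightarrow f(y)
\]
as the diameter of the open cube $Q\ni y$ tends to $0$.
\end{theorem}

\begin{proof}
Fix $m\in\NN$. By Proposition~\ref{prop:factor}, $f=T\circ F$ a.e.\ on $(-m,m)^d$, where $T$ is bounded and $F$ is Bochner integrable. Extend $F$ by zero. For every cube $Q\subseteq(-m,m)^d$, Corollary~\ref{cor:formula} gives
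\[
\frac1{|Q|}\int_Q^\lambda f(x)\,dx=T\Big(\frac1{|Q|}\int_QF(x)\,dx\Big).
\]
By \eqref{eq:Lebesgue}, the right-hand side tends to $T(F(y))=f(y)$ for a.e.\ $y\in(-m,m)^d$.
\end{proof}

In \cite[Theorem 7.1]{AB} this is proved under the additional assumption that $\lambda$ is $r$-concave for some $r<1$. That assumption forces $L_\lambda\subseteq\ell_r$, so it excludes $\ell\log\ell$. Theorem~\ref{thm:ftc} does apply to the pair $(\ell\log\ell,L_{1,\infty})$.

\end{document}
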